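\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Equidistribution of $\beta$-ensembles in all Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Wasserstein distance $W_p$ between the empirical measure of a
$\beta$-ensemble and its limit, up to an error of the order of the spacing
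between the points. The ensemble is defined by the $k$-th power of a positive
line bundle over a compact complex manifold of any dimension $n$. The formula
holds for every $\beta>0$, uniformly in $1\le p\le\infty$. For finite $p$ it
gives the optimal rate $k^{-1/2}$. For $p=\infty$ it gives the rate
$k^{-1/2}(\log k)^{1/(2n+2)}$, with an exact constant determined by the
eigenvalues of the curvature.
\end{abstract}

\maketitle

\section{Background and setting}

Throughout, $X$ is a connected compact complex manifold of dimension $n$, and
$\omega$ is a smooth Hermitian metric on it, with distance $d$ and normalized
volume $\sigma$. We are also given a holomorphic line bundle $L$ with a smooth
metric $\phi$ of positive curvature $\ddb\phi$; a local frame has squared length
$e^{-\phi}$. Write $H=H^0(X,L^k)$ and $N=N_k=\dim H\simeq k^n$, and let
$s_1,\dots,s_N$ be a basis of $H$. Pointwise lengths of sections are denoted by
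$|\cdot|$.

\begin{definition}
For $\beta>0$, the \emph{$\beta$-ensemble} is the random configuration
$(x_1,\dots,x_N)\in X^N$ whose law is proportional to
\begin{equation}\label{law}
 |\det s_i(x_j)|^\beta\,d\sigma(x_1)\cdots d\sigma(x_N).
\end{equation}
Its \emph{empirical measure} is $\mu_k=\frac1N\sum_j\delta_{x_j}$.
\end{definition}

The process is determinantal for $\beta=2$. The maximizers of
$|\det s_i(x_j)|$, called Fekete configurations, correspond to $\beta=\infty$.
In all cases $\mu_k$ converges, as $k\to\infty$, to the equilibrium measure
\[
 \nu=\frac{(\ddb\phi)^n}{\int_X(\ddb\phi)^n};
\]
see \cite{BBW} and \cite{Berman}. Lev and Ortega-Cerd\`a \cite{LO} found the
speed of convergence of Fekete configurations in the Kantorovich--Wasserstein
distance $W_1$. The random counterpart is the main theorem of \cite{CMMO}.

\begin{thm*}[Carroll, Marzo, Massaneda, Ortega-Cerd\`a]
If $\beta\ge1$, then $\E W_1(\mu_k,\nu)=O(1/\sqrt k)$.
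\end{thm*}

We have recorded the condition $\beta\ge1$ because the proof applies H\"older's
inequality with exponent $\beta$. Our purpose is to treat every $\beta>0$ and
every distance $W_p$, including $W_\infty$, and to find the exact dependence on
$p$, $\beta$ and $k$ when the distance is much larger than $1/\sqrt k$.

Several extensions of this theorem are known. Dinh and Nguy\^en \cite{DN} allow
all $\beta>0$ and general weighted compact sets, at the price of a slower rate.
On the sphere, \eqref{law} is a Coulomb gas, and for such gases on surfaces
Garc\'ia-Zelada \cite{GZ} proved concentration in $W_1$ at the scale
$\sqrt{\log N/N}$. For the spherical ensemble, that is, $X=\mathbb S^2$ and
$\beta=2$, the optimal rate in $W_2$ is due to Borda, Grabner and Matzke
\cite{BGM}.

The closest result is that of Garc\'ia Arias \cite{GA}, which builds on
\cite{BDG}. It gives the optimal order of $\E W_p$, for each fixed finite $p$,
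for the spherical ensemble and for determinantal projection processes of almost
constant intensity in real dimension at least three. The proof uses
concentration properties of determinantal processes. Our estimates also involve
hole probabilities. For these in complex dimension one see \cite{AR},
\cite{Charlier}, and \cite{AZ}, where the largest empty cap of the spherical
ensemble is determined.

When $n\ge2$ and $\beta\ne2$ we have neither determinantal formulas nor a pair
interaction. We use instead the fact that a linear map $G$ of $H$, acting on all
the variables, multiplies $\det s_i(x_j)$ by $\det G$.

\subsection{The Wasserstein distances}
For $1\le p\le\infty$ let
\[
 W_p(\mu,\nu)=\inf_\Pi\|d\|_{L^p(\Pi)},
\]
where $\Pi$ runs over the couplings of $\mu$ and $\nu$. These distances increase
with $p$. Every configuration of $N$ points satisfies
$W_1(\mu_k,\nu)\gtrsim1/\sqrt k$; see the remark after Theorem~1 in
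\cite{CMMO}.

By a theorem of Gigante and Leopardi \cite{GL}, for large $k$ there is a
partition of $X$ into measurable \emph{cells} $Q_1,\dots,Q_N$ with
$\nu(Q_i)=1/N$ and diameter at most $D/\sqrt k$, where $D\ge1$ does not depend
on $k$. If the points can be labelled so that $\sqrt k\,d(x_i,\cdot)\le r_i$ on
$Q_i$, then sending $Q_i$ to $x_i$ gives
\begin{equation}\label{cells}
 \sqrt k\,W_p(\mu_k,\nu)\le\Bigl(\frac1N\sum_ir_i^p\Bigr)^{1/p},
\end{equation}
with the maximum on the right if $p=\infty$.

\subsection{Microscopic units}
Fix $\beta_0>0$ and assume $\beta\ge\beta_0$. The positive constants $c,C$
depend only on $X,\omega,L,\phi$ and $\beta_0$, and may change from line to
line. The letter $R$ denotes a radius with
\[
 R_0\le R\le\log k .
\]
The integer $R_0$ is chosen large compared with the constants in the estimates
that involve $R$, and then $k$ is taken large.

From now on, balls, diameters and gradients refer to the rescaled distance
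$\rho=\sqrt k\,d$. Its volume element is $dV$. The volume of a set $Y$ is $|Y|$,
and the distance to $Y$ is $\rho_Y$, with $\rho_\emptyset=\infty$. We put
\[
 m=N\nu,\qquad \cN=\sum_j\delta_{x_j},\qquad \cN(f)=\sum_jf(x_j).
\]
Thus $dm\simeq dV$, and the cells have $m$-measure $1$ and diameter at most $D$.

Let $0<\lambda_1(y)\le\dots\le\lambda_n(y)$ be the eigenvalues of the matrix
$(\partial^2\phi/\partial z_j\partial\bar z_l)(y)$, in holomorphic coordinates in
which the Riemannian metric of $\omega$ at $y$ is $\sum|dz_j|^2$. They are
Lipschitz functions for $d$. After rescaling, each $y$ is the centre of
\emph{normal coordinates} $z$ on $B(y,c\sqrt k)$, together with a frame of $L^k$,
in which the metric and the weight are
\begin{equation}\label{normal}
 \bigl(1+O(|z|/\sqrt k)\bigr)\sum|dz_j|^2,\qquad
 k\phi=\sum\lambda_j(y)|z_j|^2+O(|z|^3/\sqrt k).
\end{equation}
In particular, a section $s$ of $L^k$ holomorphic on $B(y,1)$ satisfies
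\begin{equation}\label{submean}
 |s(y)|^\alpha\le C^{1+\alpha}\int_{B(y,1)}|s|^\alpha\,dV,\qquad\alpha>0.
\end{equation}

We need three standard facts. First, the Bergman kernel $K$ of
$H\subset L^2(dV)$ satisfies
\begin{equation}\label{bergman}
 K(x,x)\,dV=(1+O(1/k))\,dm,\qquad |K(x,y)|\le Ce^{-c\rho(x,y)}.
\end{equation}
These are the Tian--Catlin--Zelditch expansion \cite[Theorem 4.1.1]{MM} and the
off-diagonal estimate \cite{Bn03}.

The second is H\"ormander's estimate, in Demailly's form for nonsmooth weights
\cite[Th\'eor\`eme 5.1]{Dem}. Let $\Omega$ be the $(1,1)$-form that equals
$i\sum dz_j\wedge d\bar z_j$ at the centre of normal coordinates. Let $\Theta$ be
the sum of $k\,\ddb\phi$ and the Ricci form of the volume $dV$; its eigenvalues
with respect to $\Omega$ are $\lambda_j+O(1/k)$. Suppose that $u$ is Lipschitz and
that $\Theta+\ddb u\ge\gamma\Omega$ as currents, with $\gamma>0$ lower
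semicontinuous. If $P$ is the orthogonal projection of $L^2(e^{-u}dV)$ onto $H$,
then every Lipschitz section $f$ satisfies
\begin{equation}\label{hormander}
 \int|f-Pf|^2e^{-u}\,dV\le\int\gamma^{-1}|\dbar f|^2e^{-u}\,dV .
\end{equation}
Since $X$ is projective, $\omega$ itself need not be K\"ahler here.

Third, for a nonempty compact set $Y$, the image of $dV|_{X\setminus Y}$ under
$\rho_Y$ has a density $\vartheta_Y$, and
\begin{equation}\label{volume}
 \vartheta_Y(t)\le C(t/s)^{2n-1}\vartheta_Y(s)\qquad\text{for almost all }0<s<t.
\end{equation}
Indeed, the Laplacian comparison theorem gives
$\Delta\rho_Y\le(2n-1)/\rho_Y+C/\sqrt k$ as distributions off $Y$. Testing against
functions of $\rho_Y$ yields $\vartheta_Y'\le((2n-1)/t+C/\sqrt k)\vartheta_Y$.
This implies \eqref{volume} because $\diam X\le C\sqrt k$.

\subsection{Tilted ensembles}
It is useful to prove all estimates for a slightly larger class of laws.

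\begin{definition}
A \emph{tilt} is a probability measure proportional to $\Psi$ times \eqref{law},
where $\Psi:X^N\to(0,\infty)$ is measurable and changes by a factor of at most
$2$ when one point is moved.
\end{definition}

The $\beta$-ensemble is itself a tilt. In all lemmas and propositions, $\PP$ and
$\E$ refer to an arbitrary tilt. The next lemma is the classical tensorization
of operator norms by Fubini's theorem, applied to the determinant.

\begin{lemma}\label{tensor}
Let $G:H\to H$ be linear and let $g_1,g_2\ge0$ be bounded measurable functions.
Assume that
\[
 \int|Gs|^\beta g_1\psi\,dV\le\int|s|^\beta g_2\psi\,dV
\]
for all $s\in H$ and all measurable $\psi:X\to[1,2]$. Then
\[
 |\det G|^\beta\,\E\prod_jg_1(x_j)\le\E\prod_jg_2(x_j).
\]
\end{lemma}

\begin{proof}
Freeze all the variables but one. An element of $H^{\otimes N}$ becomes an element
of $H$, and $\Psi$ becomes a constant multiple of a function with values in
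$[1,2]$. Using the hypothesis in each variable in turn we get, for
$f\in H^{\otimes N}$,
\[
 \int_{X^N}|G^{\otimes N}f|^\beta\,\Psi\prod_jg_1(x_j)
 \le\int_{X^N}|f|^\beta\,\Psi\prod_jg_2(x_j).
\]
For $f=\det s_i(x_j)$ we have $G^{\otimes N}f=(\det G)f$.
\end{proof}

\section{Main result}

Set $q=2n+2$ and
\[
 \kappa(y)=\frac1{2\,(n+1)!}\int_0^{\lambda_1(y)}\prod_{j=1}^n(\lambda_j(y)-t)\,dt,
 \qquad \kappa=\min_{y\in X}\kappa(y).
\]

\begin{thm}\label{main}
For every $\beta_0>0$ there is a constant $C$ such that, for all $k\ge C$, all
$\beta\ge\beta_0$ and all $1\le p\le\infty$, the $\beta$-ensemble satisfies
\[
 \E\,\biggl|\sqrt k\,W_p(\mu_k,\nu)
 -e^{-h/p}\Bigl(\frac h{\kappa\beta}\Bigr)^{\frac1{2n+2}}\biggr|\le C,
 \qquad h=\min\Bigl\{\frac p{2n+2},\,\log N_k\Bigr\}.
\]
In particular, for every $\beta>0$ we have $\E W_p(\mu_k,\nu)=O(1/\sqrt k)$ if
$p<\infty$, and
\[
 \E W_\infty(\mu_k,\nu)=\frac1{\sqrt k}
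 \biggl(\Bigl(\frac{n\log k}{\kappa\beta}\Bigr)^{\frac1{2n+2}}+O(1)\biggr).
\]
\end{thm}

\begin{remark}
Together with the lower bound $W_1\gtrsim1/\sqrt k$, the theorem gives the exact
order in the whole range of parameters:
\[
 \E W_p(\mu_k,\nu)\simeq\frac1{\sqrt k}
 \Bigl(1+\frac{\min\{p,\log k\}}\beta\Bigr)^{\frac1{2n+2}}.
\]
It gives the leading constant whenever $\min\{p,\log k\}/\beta\to\infty$. We do
not prove that $\sqrt k\,\E W_p$ has a limit for fixed finite $p$, and we claim
nothing when $\beta$ tends to $0$ with $k$.

On the unit sphere, with $L=\mathcal O(1)$, we have $\lambda_1=1/4$ and
$\kappa=1/128$. For the spherical ensemble this gives
$W_\infty\sim(64\log k)^{1/4}/\sqrt k$, which is the radius of the largest empty
cap found in \cite{AZ}.
\end{remark}

The upper bound comes from a matching of the points with the cells, and the
lower bound from empty balls.

\begin{prop}\label{matching}
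There are a constant $C_0$ and measurable functions
$r_1,\dots,r_N:X^N\to[0,2\log k]$ with the following properties.
\begin{itemize}
\item[(a)] $\PP(r_i>t+C_0)\le e^{-\kappa\beta t^q}$ for all $i$ and all $t\ge0$.
\item[(b)] Outside an event of probability at most $e^{-c\beta\log^3k}$, the
points can be labelled so that $\rho(x_i,\cdot)\le r_i$ on $Q_i$ for all $i$.
\item[(c)] Moving one point changes at most $(\log k)^C$ of the $r_i$.
\end{itemize}
\end{prop}

\begin{prop}\label{hole}
For all $y\in X$ and $R_0\le R\le\log k$,
\[
 \bigl|\log\PP\bigl(\cN(B(y,R))=0\bigr)+\beta\kappa(y)R^q\bigr|\le C\beta R^{q-1}.
\]
\end{prop}

We deduce the theorem first. The rest of the section proves the two
propositions.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $W=\sqrt k\,W_p(\mu_k,\nu)$, $T=(h/\kappa\beta)^{1/q}$ and
$\Phi=e^{-h/p}T$.

\emph{Upper bound.} Let $Y_i=(r_i-C_0-1)_+$. Since
$(t+1)^q-t^q\ge qt^{q-1}+t$, Proposition~\ref{matching}(a) gives
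\[
 \E e^{\kappa\beta Y_i^q}\le1+\int_0^\infty q\kappa\beta t^{q-1}
 e^{-q\kappa\beta t^{q-1}}e^{-\kappa\beta t}\,dt\le1+\frac1{\kappa\beta_0}.
\]
So $\Xi=\frac1N\sum_ie^{\kappa\beta Y_i^q}\ge1$ has bounded mean. The numbers
$\xi_i=(\kappa\beta Y_i^q-\log\Xi)_+$ satisfy $\sum_{\xi_i>0}e^{\xi_i}\le N$.
Hence $\xi_i\le\log N$ and, for finite $p$,
\[
 \frac1N\sum_i\xi_i^{p/q}\le\max_{0\le\xi\le\log N}\xi^{p/q}e^{-\xi}=h^{p/q}e^{-h}.
\]
Now $Y_i\le(\xi_i/\kappa\beta)^{1/q}+(\log\Xi/\kappa\beta)^{1/q}$. By
\eqref{cells}, outside the exceptional event of Proposition~\ref{matching}(b),
\[
 W\le\Phi+C+C(\log\Xi)^{1/q},\qquad 1\le p\le\infty.
\]
On that event $W\le C\sqrt k$. Therefore $\E(W-\Phi)_+\le C$.

\emph{Lower bound.} Let $C_1$ be a large constant. If $T<R_0+C_1$, then $\Phi$ is
bounded and there is nothing to prove. Otherwise $R=T-C_1$ lies in
$[R_0,\log k]$. Choose at least $cNR^{-4n}$ disjoint balls $B(y_l,R)$ with centres
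within distance $\sqrt k/R$ of a minimum point of $\kappa(\cdot)$. Then
$\kappa(y_l)\le\kappa+C/R$. Let $M$ be the number of these balls that are empty.
By Proposition~\ref{hole}, the mean of $M$ under every tilt is at least
\[
 cNR^{-4n}e^{-\kappa\beta(R+C)^q}
 \ge cR^{-4n}e^{\kappa\beta_0(C_1-C)R}\,Ne^{-h}\ge2RNe^{-h},
\]
provided that $C_1$ is large. Here we used $h=\kappa\beta(R+C_1)^q$.

Moving one point changes $M$ by at most $1$. So $\Psi=2^{-tM}$ defines a tilt for
$0\le t\le1$, and the mean of $M$ under this tilt is
$-\frac d{dt}\log_2\E\,2^{-tM}$. Integrating in $t$ we get
$\E\,2^{-M}\le2^{-2RNe^{-h}}$. Since $Ne^{-h}\ge1$, Markov's inequality gives
\[
 \PP(M<Ne^{-h})\le2^{-R}.
\]
The cell that contains the centre of an empty ball is at distance at least $R-D$
from all the points. Hence, if $M\ge Ne^{-h}$,
\[
 W\ge(M/N)^{1/p}(R-D)\ge\Phi-C_1-D .
\]
Thus $\E(\Phi-W)_+\le C_1+D+(R+C_1)2^{-R}\le C$.
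\end{proof}

\subsection{Changing the weight}
A \emph{test pair} $(u,S)$ consists of a function
\[
 u=\lambda(R^2-\rho_A^2)_++\text{constant},
\]
with $A$ compact and possibly empty, and a nonempty compact set
$S\supset\{0<\rho_A<R\}$, such that $0<\lambda\le\min_S\lambda_1-1/R$. The
function $u$ is $CR$-Lipschitz, and it is locally constant off $S$. We write
\[
 w=w_S=Re^{-\rho_S/R},\qquad S^R=\{\rho_S\le R\}.
\]

Up to the constant, $u$ is the supremum of $0$ and of the functions
$\lambda(R^2-\rho_a^2)$, $a\in A$. The function $d^2$ is smooth near the diagonal,
so $\ddb\rho_a^2\le(1+CR/\sqrt k)\Omega$ on $B(a,2R)$. Hence
$\ddb u\ge-\lambda(1+CR/\sqrt k)\Omega$, and for $0\le t\le1$
\[
 \Theta+t\,\ddb u\ge\gamma_t\Omega,\qquad
 \gamma_t=\begin{cases}c\,(1-t+1/R)&\text{on }S,\\ 2c&\text{off }S.\end{cases}
\]
Thus \eqref{hormander} applies to the weights $tu$. Let $\|\cdot\|_t$ be the norm
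of $L^2(e^{-tu}dV)$, let $P_t$ be the orthogonal projection onto $H$, and let
$P_t^\perp=1-P_t$. Put
\[
 K_t(x)=\sup_{s\in H\setminus\{0\}}\frac{|s(x)|^2e^{-tu(x)}}{\|s\|_t^2},\qquad
 \cL(u)=\frac12\int_0^1\!\!\int_XuK_t\,dV\,dt .
\]
Up to normalization, $\cL$ is the logarithm of a Gram determinant, as in
\cite{BBW} and \cite{Berman}.

The following lemma is the main step. The map $G$ is parallel transport for the
natural connection on the family of Hilbert spaces $(H,\|\cdot\|_t)$; compare
\cite{Bn09}. It is an isometry for the $L^2$ norms, and we show that for every
other exponent it distorts the norm only near $S$. The weighted estimate in
Step~1 is of Donnelly--Fefferman type; compare \cite{Delin}.

\begin{lemma}\label{transport}
For each test pair there is a linear map $G:H\to H$ with $\det G=e^{\cL(u)}$ and
the following property. If $s\in H$, $F_0=s$ and $F_1=e^{-u/2}Gs$, then
\[
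 \int|F_{1-\tau}|^\beta\psi\,dV\le\int|F_\tau|^\beta e^{C\beta w}\psi\,dV
\]
for $\tau=0,1$ and all measurable $\psi:X\to[1,2]$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $v$ be a real Lipschitz function with
$|\dbar v|\le\frac14\gamma_t^{1/2}$ almost everywhere. We claim that every
Lipschitz section $f$ satisfies
\begin{equation}\label{weighted}
 \|e^vP_t^\perp f\|_t\le4\|\gamma_t^{-1/2}e^v\,\dbar f\|_t .
\end{equation}
The section $g=e^vP_t^\perp f$ is orthogonal to $e^{-v}H$. For $g'\in e^{-v}H$,
\eqref{hormander} gives $\|P_t^\perp g'\|_t\le\frac14\|g'\|_t$, and hence
$\|P_t^\perp g'\|_t\le\|P_tg'\|_t$. So $P_t:e^{-v}H\to H$ is injective, and
therefore bijective. Choose $g'\in e^{-v}H$ with $P_tg'=P_tg$. From $g\perp g'$ we
get
\[
 \|P_tg\|_t^2=-\langle P_t^\perp g,P_t^\perp g'\rangle_t
 \le\|P_t^\perp g\|_t\,\|P_tg\|_t .
\]
Using \eqref{hormander} again,
\[
 \|g\|_t\le2\|P_t^\perp g\|_t
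 \le\tfrac12\|g\|_t+2\|\gamma_t^{-1/2}e^v\,\dbar f\|_t ,
\]
which is \eqref{weighted}.

\emph{Step 2.} Solve the linear equation $\dot s_t=\frac12P_t(us_t)$ in $H$ with
$s_0=s$, and let $Gs$ be the solution at time $1$. The operator
$s\mapsto P_t(us)$ has trace $\int uK_t\,dV$, so $\det G=e^{\cL(u)}$ by Liouville's
formula. The sections $F_t=e^{-tu/2}s_t$ satisfy
$\dot F_t=-\frac12e^{-tu/2}P_t^\perp(us_t)$.

Fix $y\in X$ and put $v_\pm=-c_1\rho_y/R\pm c_1\rho_S$. The gradient of $\rho_S$
vanishes almost everywhere on $S$, so Step~1 applies to both functions if the
constant $c_1$ is small. The two functions agree on $S$, and
$|\dbar u|\le CR\,\one_S$. Hence
\[
 \|e^{v_\pm}\dot F_t\|_0\le\frac{CR}{\sqrt{1-t}}\,\|e^{v_-}F_t\|_0 .
\]
Apply Gronwall's inequality with the sign $-$, forwards or backwards in time, and
then integrate the inequality with the sign $+$. For $\tau\in\{0,1\}$ and
$0\le t\le1$ we obtain
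\begin{equation}\label{gronwall}
 \|e^{v_-}F_t\|_0+\|e^{v_+}(F_1-F_0)\|_0\le e^{CR}\|e^{v_-}F_\tau\|_0 .
\end{equation}

\emph{Step 3.} Let $\epsilon=e^{-c_1\rho_S}$. Since $u$ is $CR$-Lipschitz, each
$F_t$ satisfies \eqref{submean} with an extra factor $e^{C\alpha R}$. If
$\rho_S(y)<1$ we apply this, with $\alpha=2$, to $F_0$ and $F_1$ separately. If
$\rho_S(y)\ge1$, then $F_1-F_0$ is holomorphic on $B(y,1)$ and we apply
\eqref{submean} to it. In both cases \eqref{gronwall} gives
\[
 \frac{|F_1-F_0|(y)}{\epsilon(y)}\le e^{CR}\|e^{-c_1\rho_y/R}\epsilon F_\tau\|_0
 \le e^{CR}\sup_{x\in X}e^{-c_1\rho(x,y)/(2R)}\epsilon(x)|F_\tau(x)| .
\]
Here we used $\int e^{-c\rho_y/R}dV\le CR^{2n}$. Raise this to the power $\beta$,
and bound the supremum by an integral using \eqref{submean} with $\alpha=\beta$.
Integration in $y$ then yields
\begin{equation}\label{lbeta}
 \int\epsilon^{-\beta}|F_1-F_0|^\beta\,dV
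 \le e^{C\beta R}\int\epsilon^\beta|F_\tau|^\beta\,dV .
\end{equation}
By considering whether or not $|F_1-F_0|\le\epsilon|F_\tau|$, we see that
\[
 |F_{1-\tau}|^\beta\le(1+\epsilon)^\beta|F_\tau|^\beta
 +(2/\epsilon)^\beta|F_1-F_0|^\beta .
\]
Together with \eqref{lbeta} this gives
\[
 \int|F_{1-\tau}|^\beta\psi\,dV\le
 \int|F_\tau|^\beta(1+\epsilon)^\beta\bigl(1+(e^{CR}\epsilon)^\beta\bigr)\psi\,dV .
\]
Finally, take $\alpha=1/(c_1R)\le\beta_0$ and $b=e^{CR}\epsilon$. Then
\[
 (1+b^\beta)^{1/\beta}\le(1+b^\alpha)^{1/\alpha}\le\exp(b^\alpha/\alpha)\le e^{Cw}.
\]
Since also $1+\epsilon\le e^w$, the lemma follows.
\end{proof}

Lemmas~\ref{tensor} and~\ref{transport} give, for every test pair,
\begin{equation}\label{laplace}
 \E\exp\Bigl(-\frac\beta2\cN(u)-C\beta\cN(w)\Bigr)\le e^{-\beta\cL(u)}.
\end{equation}
Note that $u$ varies by about $R^2$, while $w\le R$. To use \eqref{laplace} we
must estimate $K_t$ and remove the term $\cN(w)$.

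\begin{lemma}\label{kernel}
For every test pair and $0\le t\le1$:
\begin{itemize}
\item[(a)] $K_t\ge K_0-Ce^{-c\rho_S}$ on $X$, and
$\int_SK_t\,dV\le C\int e^{-c\rho_S}\,dV$;
\item[(b)] $K_t(x)\ge\pi^{-n}\prod_j(\lambda_j(x)-t\lambda)-C/R$ whenever
$0<\rho_A(x)<R$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$. Adding a constant to $u$ does not change $K_t$, so assume $u(x)=0$. If
$f$ is a Lipschitz section holomorphic on $B(x,1)$, then \eqref{submean} and
\eqref{hormander} give
\begin{equation}\label{peak}
 K_t(x)^{1/2}\|f\|_t\ge|P_tf(x)|
 \ge|f(x)|-C\,\|\gamma_t^{-1/2}\dbar f\|_t\sup_{B(x,1)}e^{tu/2}.
\end{equation}

(a) Since $K_0\simeq1$, we may assume $\delta=\rho_S(x)\ge2$. Take
$f=\chi K(\cdot,x)/K_0(x)^{1/2}$, where $\chi$ is a cut-off function with bounded
gradient, supported in $B(x,\delta)$ and equal to $1$ on $B(x,\delta/2)$. On
$B(x,\delta)$ we have $u=0$ and $\gamma_t=2c$. So $\|f\|_t\le1$, and by
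\eqref{bergman} the last term of \eqref{peak} is at most $Ce^{-c\delta}$. This
proves the first inequality. The second follows from it, because
$\int K_t\,dV=N=\int K_0\,dV$.

(b) Use normal coordinates at $x$, and let $\zeta$ be the coordinates of a point of
$A$ nearest to $x$. For $|z|\le\log^2k$,
\[
 u(z)\ge\lambda\bigl(|\zeta|^2-|z-\zeta|^2\bigr)-Ck^{-1/3}.
\]
Take $f=\chi\,e^{t\lambda z\cdot\bar\zeta}$ in the frame of \eqref{normal}, where
the cut-off $\chi$ is supported in $|z|\le\log^2k$ and equals $1$ for
$|z|\le\frac12\log^2k$. Then $|f(x)|=1$ and
\[
 |f|^2e^{-tu}\le(1+Ck^{-1/3})\,\chi^2
 \exp\Bigl(-\sum_j(\lambda_j(x)-t\lambda)|z_j|^2\Bigr).
\]
Hence $\|f\|_t^2\le(1+Ck^{-1/3})\prod_j\pi/(\lambda_j(x)-t\lambda)$. Since
$\lambda_j(x)-t\lambda\ge1/R\ge1/\log k$, the last term of \eqref{peak} is at most
$e^{CR-c\log^3k}$.
\end{proof}

\begin{lemma}\label{crowd}
Let $S$ be a nonempty compact set and let $b>0$ be a constant. There is
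$C=C(b)$ such that every event $E$ satisfies
\begin{align}
 \PP(E)&\le e^{C\beta R|S^R|}
 \bigl(\E\,\one_Ee^{-b\beta\cN(w)}\bigr)^{1-C/R},\label{holder1}\\
 \E\,\one_Ee^{b\beta\cN(w)}&\le e^{C\beta R|S^R|}\,\PP(E)^{1-C/R}.\label{holder2}
\end{align}
\end{lemma}

\begin{proof}
It is enough to show that
\begin{equation}\label{expmoment}
 \E\,e^{c\beta R\,\cN(w)}\le e^{C\beta R^2|S^R|}.
\end{equation}
Both claims then follow from H\"older's inequality with exponents $1/(1-\theta)$
and $1/\theta$, where $\theta=b/(cR)$.

For $j\ge1$ let $A_j=\{\rho_S\ge(j+1)R\}$, $S_j=\{\rho_S\le(j+1)R\}$ and
\[
 u_j=-\lambda\min\{\rho_{A_j},R\}^2,\qquad\lambda=\tfrac12\min_X\lambda_1 .
\]
Then $(u_j,S_j)$ is a test pair, $u_j=0$ off $S_j$, and $u_j=-\lambda R^2$ where
$\rho_S\le jR$. A maximal $R$-separated subset of $S$ shows that
$|\{\rho_S\le tR\}|\le Ct^{2n}|S^R|$ for $t\ge1$. Also
$\rho_{S_j}\ge\rho_S-(j+1)R$. Lemma~\ref{kernel}(a) therefore gives
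$-\cL(u_j)\le CR^2j^{2n}|S^R|$.

Combine the inequalities \eqref{laplace} for the $u_j$ by H\"older's inequality
with weights $2^{-j}$. We get
\[
 \E\,e^{\beta\cN(g)}\le e^{C\beta R^2|S^R|},\qquad
 g=\sum_{j\ge1}2^{-j}\bigl(-u_j/2-Cw_{S_j}\bigr).
\]
At a point where $\rho_S=tR$,
\[
 g\ge\frac{\lambda R^2}4\,2^{-t}-CR\sum_{j\ge1}2^{-j}\min\{1,e^{j+1-t}\}
 \ge\Bigl(\frac{\lambda R^2}4-CR\Bigr)2^{-t}\ge cRw .
\]
This proves \eqref{expmoment}.
\end{proof}

\subsection{Sets with too few points nearby}
We now bound the probability that the $R$-neighbourhood of a set $A$ contains at
most $m(A)$ points. The second part of the lemma says that, to leading order, no
set does this more easily than a single point placed where $\kappa(\cdot)$ is
least.

\begin{lemma}\label{deficit}
Let $A$ and $A'$ be nonempty compact sets with $A=\{\rho_{A'}\ge R\}$ and
$A'=\{\rho_A\ge R\}$, and let $U=X\setminus(A\cup A')$. For $\eta\ge0$, the event
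$E=\{\cN(X\setminus A')\le m(A)-\eta\}$ satisfies
\[
 \PP(E)\le\exp\bigl(-c\beta R^2(\eta+|U|)\bigr).
\]
If $\diam U\le k^{1/4}$, then also
$\PP(E)\le\exp(-\kappa\beta R^q+C\beta R^{q-1})$.
\end{lemma}

\begin{proof}
Use the test pair $u=\lambda(R^2-\rho_A^2)_+$, $S=\overline U$, with
$\lambda=\min_S\lambda_1-1/R$. We have $U=\{0<\rho_A<R\}=\{0<\rho_{A'}<R\}$. So
\eqref{volume} gives
\begin{equation}\label{layer}
 |\{0<\rho_A<R/2\}|\ge c|U|,\qquad
 \vartheta_A(t)+\vartheta_{A'}(t)\le C\Bigl(\frac tR\Bigr)^{2n-1}\frac{|U|}R
 \quad(t\ge R).
\end{equation}
Moreover $\rho_S\ge\rho_A-R$ and $\rho_S\ge\rho_{A'}-R$. It follows that
\[
 |S^R|\le C|U|,\qquad\int_Ae^{-c\rho_S}\,dV\le C|U|/R .
\]

The function $f=\min\{1,(\rho_{A'}-R)_+\}$ equals $\one_A$ outside a set of volume
at most $C|U|/R$, and $\int|\nabla f|\,dV\le C|U|/R$. Let $\bar f$ be its mean. The
measures $K_0\,dV$ and $m$ have the same mass. By \eqref{bergman} and the $L^1$
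Poincar\'e inequality,
\[
 \Bigl|\int f\,(K_0\,dV-dm)\Bigr|\le\frac Ck\int|f-\bar f|\,dV
 \le\frac C{\sqrt k}\int|\nabla f|\,dV .
\]
With Lemma~\ref{kernel}(a) we conclude that $\int_AK_t\,dV\ge m(A)-C|U|/R$. Using
Lemma~\ref{kernel}(b) on $U$, we obtain
\[
 \cL(u)\ge\tfrac12\lambda R^2m(A)+\Gamma-CR|U|,
\]
where
\[
 \Gamma=\frac1{2\pi^n}\int_U\bigl(R^2-\rho_A(x)^2\bigr)
 \int_0^\lambda\prod_j(\lambda_j(x)-t)\,dt\,dV(x).
\]
By \eqref{layer}, $\Gamma\ge cR^2|U|$. On $E$ we have
$\cN(u)\le\lambda R^2(m(A)-\eta)$. Hence \eqref{laplace} and \eqref{holder1} give
\[
 \PP(E)\le\exp\Bigl(-\beta\,(1-C/R)\bigl(\tfrac12\lambda R^2\eta+\Gamma\bigr)\Bigr).
\]
This proves the first claim.

Now let $\diam U\le k^{1/4}$. It remains to show that
$\Gamma\ge(1-C/R)\kappa R^q$. For $x\in U$ we have $\lambda\ge\lambda_1(x)-2/R$,
so the inner integral in $\Gamma$ is at least $2(n+1)!\,\kappa-C/R$.

Take a ball $B\supset U$ of radius $2k^{1/4}$. Its complement is connected, so it
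lies in $A$ or in $A'$. Thus, for $0<s<R$, one of the nonempty compact sets $A$
and $\{\rho_A\ge s\}$ is contained in $B$; call it $Y$. In either case
$\{0<\rho_Y<s\}\subset\{0<\rho_A<s\}$. By the Brunn--Minkowski inequality, adding
a Euclidean ball to a nonempty compact set increases its volume by at least the
volume of the ball. Applied to $Y$ in normal coordinates, this gives
\[
 |\{0<\rho_A<s\}|\ge(1-Ck^{-1/4})\frac{\pi^ns^{2n}}{n!}.
\]
Consequently
\[
 \int_U(R^2-\rho_A^2)\,dV=\int_0^R2s\,|\{0<\rho_A<s\}|\,ds
 \ge(1-Ck^{-1/4})\frac{\pi^nR^q}{(n+1)!},
\]
and the bound for $\Gamma$ follows.
\end{proof}

\subsection{The matching}
We prove Proposition~\ref{matching} with Hall's marriage theorem and a Peierls
count of the obstructions. Hall's theorem with a random local scale was used by
Sodin and Tsirelson \cite{ST} for random zeros, and by Elboim, Spinka and Yakir
\cite{ESY} for perturbed lattices.

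Choose $a_i\in Q_i$ and let $O_i=B(a_i,2D)$. Call two indices adjacent if their
balls $O_i$ meet. This makes $\{1,\dots,N\}$ a connected graph of bounded degree.
For a set $I$ of indices write $Q_I=\bigcup_{i\in I}Q_i$ and
$O_I=\bigcup_{i\in I}O_i$. Then $I$ is connected if and only if $O_I$ is.

\begin{definition}\label{contour}
An \emph{$R$-contour rooted at $i$} is a pair
$I\subset J\subsetneq\{1,\dots,N\}$ such that:
\begin{itemize}
\item[(i)] $J$ and $I^c$ are connected, $i\in I$, and $i$ is adjacent to $I^c$;
\item[(ii)] the set $A=\{x:\rho(x,Q_{J^c})\ge R\}$ contains $Q_I$, and
$\rho_A\le2R$ on $Q_J$.
\end{itemize}
Its \emph{size} is the cardinality of $\Sigma=J\setminus I$. It is
\emph{deficient} if $\cN(Q_J)<\#I$.
\end{definition}

By (ii), no edge joins $I$ to $J^c$. In particular $i$ is adjacent to $\Sigma$.

\begin{lemma}\label{count}
Either $\Sigma$ is connected, or each of its components has at least $c\sqrt k$
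elements. There are at most $C^M$ $R$-contours of size $M$ rooted at $i$.
\end{lemma}

\begin{proof}
The connected open sets $O_J$ and $O_{I^c}$ cover $X$, and their intersection is
$O_\Sigma$. Take a smooth $\chi$ with $\supp\chi\subset O_J$ and
$\supp(1-\chi)\subset O_{I^c}$. Suppose that a component $\Sigma_0$ of $\Sigma$ has
fewer than $c\sqrt k$ elements, and let $O=O_{\Sigma_0}$. The form
$\one_O\,d\chi$ is smooth and closed, with compact support in a coordinate ball.
Since $H^1_c(\mathbb R^{2n})=0$, it equals $dg$ for a smooth function $g$ on $X$.

The function $\chi\one_O$ is smooth on $O_{I^c}$, with differential $dg$. The same
holds for $(\chi-1)\one_O$ on $O_J$. Each therefore differs from $g$ by a
constant. So their difference $\one_O$ is constant on $O_\Sigma$, that is,
$\Sigma=\Sigma_0$.

In a graph of bounded degree, at most $C^M$ connected sets of size $M$ contain a
given vertex. This bounds the number of connected $\Sigma$. A disconnected
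$\Sigma$ has at most $M/(c\sqrt k)\le M/\log N$ components. Their sizes can be
chosen in at most $2^M$ ways, a vertex in each in at most $N^{M/\log N}=e^M$ ways,
and then the components in at most $C^M$ ways. Finally, $I$ is a union of
components of $\Sigma^c$. Each of these is adjacent to $\Sigma$, so there are at
most $CM$ of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{matching}]
\emph{Step 1: deficient contours are rare.} Let $\ell=\lfloor\log k\rfloor$. Call
a contour \emph{short} if its size is at most $\ell^{2n+1}$. By
Lemma~\ref{count}, a short contour has $Q_\Sigma\subset B(a_i,C\ell^{2n+1})$.

Given an $R$-contour of size $M$, let $A$ be as in (ii) and let
$A'=\{\rho_A\ge R\}$. Then $A'\supset Q_{J^c}$, and hence
$A=\{\rho_{A'}\ge R\}$. The set $U=X\setminus(A\cup A')$ lies in $Q_\Sigma$. If the
contour is deficient, the event of Lemma~\ref{deficit} occurs with
$\eta=m(A)-\#I\ge0$. By (ii) and \eqref{layer},
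\[
 M=m(Q_J)-m(Q_I)\le\eta+m(\{0<\rho_A\le2R\})\le\eta+C|U| .
\]
So the contour is deficient with probability at most $e^{-c\beta R^2M}$. Since
$R_0$ is large, Lemma~\ref{count} gives, for $M_0\ge1$,
\begin{equation}\label{long}
 \PP(\text{some $R$-contour at $i$ of size $\ge M_0$ is deficient})
 \le e^{-c\beta R^2M_0}.
\end{equation}
Take $M_0=bR^{2n}$, with a constant $b\ge1$ such that $cb\ge\kappa$. There are at
most $e^{CR^{2n}}$ smaller contours at $i$. They are short, so the second part of
Lemma~\ref{deficit} applies to them. Hence
\begin{equation}\label{anycontour}
 \PP(\text{some $R$-contour at $i$ is deficient})
 \le\exp(-\kappa\beta R^q+C\beta R^{q-1}).
\end{equation}

\emph{Step 2: the radii.} Let $R_i$ be the least integer $R\in[R_0,\ell)$ for
which no short $R$-contour at $i$ is deficient. If there is none, let $R_i=\ell$.
Put $r_i=R_i+4D$. For an integer $R\ge R_0$, the probability that $R_i>R$ is at
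most the right side of \eqref{anycontour}. This gives (a).

For a short contour at $i$, the complement of $B(a_i,C\ell^{2n+1})$ is connected.
It is covered by $Q_I$ and $Q_{J^c}$, which are at positive distance, so it lies
in one of them. Hence $R_i$ does not change when a point moves between two
positions outside this ball. This gives (c).

Exclude the event that some $\ell$-contour is deficient, and the event that some
contour with integer $R\in[R_0,\ell]$ is deficient and not short. By
\eqref{long} and \eqref{anycontour}, the total probability excluded is at most
$2N\ell\,e^{-c\beta\ell^{2n+1}}\le e^{-c\beta\log^3k}$. Now, for every $i$, no
$R_i$-contour at $i$ is deficient.

\emph{Step 3: Hall's condition.} Let $J(i)$ be the set of indices whose cells meet
the closed ball $\overline B(a_i,R_i+2D)$. It is connected and contains $i$. To
prove (b) it suffices to assign to each $i$ a different point of the configuration
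lying in $Q_{J(i)}$. Suppose that this is impossible. By Hall's theorem there is a
set $I_0$ such that
\[
 \cN(Q_{J_0})<\#I_0,\qquad J_0=\bigcup_{i\in I_0}J(i).
\]
Both sides of the inequality are additive over the components of $J_0$, so we may
assume that $J_0$ is connected.

Taking complements, $\cN(Q_{J_0^c})>\#I_0^c$. Hence some component $\Lambda$ of
$I_0^c$ has $\cN(Q_{\Lambda\setminus J_0})>\#\Lambda$. Put $I=\Lambda^c$ and
$J=I\cup J_0$. Then $J^c=\Lambda\setminus J_0$ is nonempty and $\cN(Q_J)<\#I$. The
set $I^c=\Lambda$ is connected. So is $J$, because every other component of
$I_0^c$ is adjacent to $I_0\subset J_0$. The elements of $I$ adjacent to $\Lambda$
belong to $I_0$. Among them choose $i$ with the least $R_i$, and let $R=R_i$. We
check (ii) of Definition~\ref{contour}.

A minimizing geodesic from $x\in Q_I$ to $y\in Q_{J^c}$ is covered by $O_I$ and
$O_\Lambda$ and meets both. So it meets some $O_j$ with $j\in I$ adjacent to
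$\Lambda$. Since $J(j)\subset J$, we have $\rho(a_j,y)>R_j+2D\ge R+2D$. Hence
$\rho(x,y)\ge R$, and $Q_I\subset A$.

If $l\in J\setminus I$, then $Q_l$ contains a point $y$ of some ball
$\overline B(a_j,R_j+2D)$ with $j\in I_0$, and this ball lies in $Q_J$. If
$\rho(y,a_j)\le R$, then $\rho_A(y)\le R$ because $a_j\in A$. Otherwise let $z$ be
the point at distance $R$ from $y$ on a minimizing geodesic from $y$ to $a_j$.
Then $B(z,R)\subset\overline B(a_j,R_j+2D)\subset Q_J$, so $z\in A$ and again
$\rho_A(y)\le R$. Thus $\rho_A\le R+D\le2R$ on $Q_l$.

So $(I,J)$ is a deficient $R_i$-contour rooted at $i$. This contradiction
proves~(b).
\end{proof}

\subsection{Empty balls}

\begin{proof}[Proof of Proposition~\ref{hole}]
Let $B=B(y,R)$ and let $E$ be the event that $B$ is empty. Use the test pair
$u=\lambda(R^2-\rho_y^2)_+$, $S=\overline B$, with $\lambda=\min_S\lambda_1-1/R$.
Then $|S^R|\le CR^{2n}$ and $0<\lambda_1(y)-\lambda\le2/R$. We work in normal
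coordinates at $y$ and first show that
\begin{equation}\label{Lball}
 \cL(u)=\kappa(y)R^q+O(R^{q-1}).
\end{equation}
Since $\int u\,dV=(1+O(1/R))\lambda\pi^nR^q/(n+1)!$, the lower bound follows from
Lemma~\ref{kernel}(b).

For the upper bound put $b_j=\lambda_j(y)-t\lambda>0$. On $B$,
\[
 k\phi+tu=t\lambda R^2+\sum_jb_j|z_j|^2+O(1/R).
\]
Let $x\in B$ have coordinates $\zeta$, and suppose that
$\delta=R-\rho_y(x)\ge1$. The polydisc with centre $\zeta$ and radii
$\delta/(2\sqrt n)$ lies in $B$. If the function $f$ represents a section, apply
the sub-mean value inequality on this polydisc to
$f(z)\exp(-\sum b_j(z_j-\zeta_j)\bar\zeta_j)$, with the weight
$\exp(-\sum b_j|z_j-\zeta_j|^2)$. Using $a/(1-e^{-a})\le1+a$, we get
\[
 K_t(x)\le\Bigl(1+\frac CR\Bigr)\prod_j\frac{b_j}{\pi(1-e^{-b_j\delta^2/(4n)})}
 \le\pi^{-n}\prod_jb_j+\frac C\delta .
\]
As $u(x)\le CR\delta$, the term $C/\delta$ contributes $O(R^{2n+1})$ to $\cL(u)$.
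Where $\delta<1$ we have $u\le CR$, and $\int_SK_t\,dV\le CR^{2n}$ by
Lemma~\ref{kernel}(a). So this region also contributes $O(R^{2n+1})$, and
\eqref{Lball} is proved.

On $E$ we have $\cN(u)=0$. The upper bound for $\PP(E)$ therefore follows from
\eqref{laplace}, \eqref{holder1} and \eqref{Lball}.

For the lower bound, let $s\in H$ be represented by $f$. For $|z|\le R+2$ we have
$u=\lambda(R^2-|z|^2)+O(R)$ and $(\lambda_1(y)-\lambda)|z_1|^2=O(R)$. Thus
\[
 |s|^2e^{-u}=e^{O(R)}|f(z)|^2
 \exp\Bigl(-\lambda R^2-\sum_{j\ge2}(\lambda_j(y)-\lambda)|z_j|^2\Bigr).
\]
The last factor does not depend on $z_1$. The maximum principle in $z_1$ gives
\[
 \sup_B|s|e^{-u/2}\le e^{CR}\sup_{|z|=R+2}|s| .
\]
By \eqref{submean}, the $\beta$-th power of the right side is at most
$e^{C\beta R}$ times the integral of $|s|^\beta$ over the shell
$\{R\le\rho_y\le R+4\}$. On this shell $w\ge cR$, and off $B$ we have $u=0$.
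Combining this with Lemma~\ref{transport} for $\tau=1$, we obtain
\[
 \int|G^{-1}s|^\beta\psi\,dV\le\int|s|^\beta e^{-\beta u/2+C\beta w}\psi\,dV
 \le\int_{X\setminus B}|s|^\beta e^{C'\beta w}\psi\,dV
\]
for all $\psi:X\to[1,2]$. Lemma~\ref{tensor} and \eqref{holder2} now give
\[
 e^{-\beta\cL(u)}\le\E\,\one_Ee^{C'\beta\cN(w)}
 \le e^{C\beta R^{q-1}}\PP(E)^{1-C/R}.
\]
With \eqref{Lball}, this is the required lower bound.
\end{proof}

\section{Almost sure bounds and Fekete points}

In \cite{CMMO} the concentration of determinantal processes is used to bound
$W_1$ almost surely when $\beta=2$, with a logarithmic loss if $n=1$. Tilts give
the optimal bound for all $\beta$, all finite $p$ and all $n$.

\begin{coro}
Fix $\beta>0$. With probability one,
\begin{itemize}
\item $W_p(\mu_k,\nu)=O(1/\sqrt k)$ for every finite $p$;
\item $W_\infty(\mu_k,\nu)=O\bigl((\log k)^{1/(2n+2)}/\sqrt k\bigr)$.
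\end{itemize}
No independence between different values of $k$ is needed.
\end{coro}

\begin{proof}
Take $\beta_0=\beta$. Let $p$ be a positive integer and let $Y=\sum_ir_i^p$. By
Proposition~\ref{matching}(c), moving one point changes $Y$ by at most
$b=(\log k)^C(2\log k)^p$. So $\Psi=2^{tY/b}$ defines a tilt for $0\le t\le1$. By
Proposition~\ref{matching}(a), the mean of $Y$ under each of these tilts is at
most $C_pN$. Integrating the derivative of $\log_2\E\,2^{tY/b}$ gives
$\E\,2^{Y/b}\le2^{C_pN/b}$. By Markov's inequality and \eqref{cells},
\[
 \PP\bigl(\sqrt k\,W_p>(2C_p)^{1/p}\bigr)\le2^{-C_pN/b}+e^{-c\beta\log^3k}.
\]
For $p=\infty$, Proposition~\ref{matching} gives directly
\begin{equation}\label{tail}
 \PP\bigl(\sqrt k\,W_\infty>t+C_0\bigr)\le Ne^{-\kappa\beta t^q}+e^{-c\beta\log^3k},
\end{equation}
and we take $\kappa\beta t^q=(n+2)\log k$. Both bounds are summable in $k$, so the
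Borel--Cantelli lemma applies.
\end{proof}

Since the constants are uniform as $\beta\to\infty$, the bound of \cite{LO} for
$W_1$ also extends to $W_\infty$.

\begin{coro}
For large $k$, the empirical measure of every Fekete configuration satisfies
$W_\infty(\mu_k,\nu)\le C/\sqrt k$.
\end{coro}

\begin{proof}
Take $\beta_0=1$ and fix a large $k$. The set
$\mathcal U=\{\sqrt k\,W_\infty>C_0+1\}$ is open in $X^N$. By \eqref{tail} with
$t=1$, we have $\limsup_{\beta\to\infty}\PP(\mathcal U)^{1/\beta}<1$. On the other
hand,
\[
 \PP(\mathcal U)^{1/\beta}
 =\frac{\|\det s_i(x_j)\|_{L^\beta(\mathcal U)}}{\|\det s_i(x_j)\|_{L^\beta(X^N)}},
\]
and this would tend to $1$ if $\mathcal U$ contained a Fekete configuration.
\end{proof}

\end{document}
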